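\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bV}{\mathbf{V}}

\title{On the probability of positive partial transpose via semi-classical Laguerre ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the exponential rate of the probability that a large random matrix and its partial transposes are all positive definite. In particular, a uniformly distributed quantum state on $\mathbb{C}^d\otimes\mathbb{C}^d$ has positive partial transpose with probability $\exp(-(c+o(1))d^4)$, where $c=0.13402\ldots$ is explicit. We also treat the GUE, extending the result of Dean and Majumdar, and Wishart states, where we find a third order phase transition. For this purpose we solve a family of convex matrix models which are not unitarily invariant, by showing that their loop equations close.
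\end{abstract}

\section{Introduction and main results}

Let $\mathcal{H}_N$ be the space of $N\times N$ Hermitian matrices. For a matrix $M_N$ from the Gaussian Unitary Ensemble (GUE), Dean and Majumdar \cite{DM} found that
\begin{equation}\label{dm}
\log\mathbb{P}(M_N>0)=-\frac{\log 3}{2}N^2+o(N^2),
\end{equation}
a result which can be made rigorous with the large deviation principle of \cite{BG}. Lower order terms were obtained in \cite{BEMN}. Dea\~no and Simm \cite{DS} extended them to the generalised GUE by studying the semi-classical Laguerre weight $x^{\lambda}e^{-N(x+s(x^2-x))}$. All these works rest on the joint density of the eigenvalues.

This paper concerns a positivity problem for which no such density is available. Write
\[
\mathbb{C}^N=\mathbb{C}^{d_1}\otimes\cdots\otimes\mathbb{C}^{d_k}.
\]
For $S\subset\{1,\ldots,k\}$, the \emph{partial transpose} $\Gamma_S$ is the linear map on matrices which transposes the tensor factors in $S$ and leaves the others alone. Complementary sets give the same spectrum, so we only use sets with $1\notin S$. We fix $m$ distinct such sets $S_1=\emptyset,S_2,\ldots,S_m$ and put $\Gamma_j=\Gamma_{S_j}$. Throughout, $k$ and $m$ are fixed, and $N\to\infty$ means that $\min_i d_i\to\infty$, at arbitrary relative speeds. We ask for the probability that $\Gamma_1M_N,\ldots,\Gamma_mM_N$ are all positive definite.

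The question comes from quantum information theory. A \emph{state} is a matrix $\rho\geq0$ with $\Tr\rho=1$. For $k=m=2$ it is called PPT if $\Gamma_2\rho\geq0$, and the failure of this condition is the basic test for entanglement \cite{Peres,HHH}. The study of the proportion of PPT states began with \cite{ZHSL}. For the uniform (Hilbert--Schmidt) measure, this proportion is $8/33$ when $d_1=d_2=2$ \cite{HK}. When $d_1=d_2\to\infty$, Aubrun and Szarek \cite{AS06} proved that it is at least $e^{-CN^2}$, and Aubrun \cite{Aubrun} proved that it tends to zero. Whether it is as small as $e^{-cN^2}$, that is, whether the PPT states have a smaller volume radius than the set of all states by a constant factor, is asked in \cite[Chapter 9]{AS17}. We know of no earlier determination of the exponent, or proof that it exists.

For $t\in[0,1]$ define
\begin{equation}\label{sigmah}
\sigma_t=\frac{\sqrt{1+t-t^2}}{1+t},\qquad
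h(t)=\frac12\log(1+t-t^2)+\frac{(1-t)(1-3t)}{4}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{Th1}
Let $\rho$ be uniformly distributed on the set of states, and let $t$ be the unique root in $[0,1)$ of $m(1-t)^2(1+t)=1$. Then, as $N\to\infty$,
\[
\log\mathbb{P}(\Gamma_j\rho>0,\ 1\leq j\leq m)=-c_mN^2+o(N^2),\qquad
c_m=m\,h(t)-\log\sigma_t-\frac14 .
\]
\end{theorem}

In the bipartite case $m=2$ we have $t=0.40303\ldots$ and $c_2=0.13402\ldots$ Thus the ratio of the volume radii of the PPT states and of all states converges to $e^{-c_2}=0.8745\ldots$ For comparison, $-N^{-2}\log\mathbb{P}$ equals $0.089$ for two qubits, and simulations \cite{Slater} give about $0.113$ for $d_1=d_2=3$. As $m$ grows, $c_m$ increases to the finite limit $\log2-\frac14$.

The same method applies to the GUE and to the \emph{induced} measure with parameter $s\geq N$. The latter is the law of a Wishart matrix divided by its trace, and its density on the set of states is proportional to $\det(\rho)^{s-N}$ \cite{ZS}. For bipartite systems, it is known that such a state is typically PPT if $s/N\to\alpha>4$ and typically not PPT if $\alpha<4$ \cite{Aubrun}.

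\begin{theorem}\label{Th2}
\begin{enumerate}
\item[(i)] Let $M_N$ be a GUE matrix and let $t$ be the unique root in $(0,1)$ of $m(1-t)^2(2+3t)=1+t$. Then
\[
\lim_{N\to\infty}\frac{1}{N^2}\log\mathbb{P}(\Gamma_jM_N>0,\ 1\leq j\leq m)
=-m\,h(t)-\frac12\log\frac{2+3t}{1+t-t^2}.
\]
\item[(ii)] Let $m\geq2$ and let $\rho$ be an induced state with $s/N\to\alpha>1$. Then $N^{-2}\log\mathbb{P}(\Gamma_j\rho>0,\ 1\le j\le m)$ converges to $-R(\alpha)$, with $R$ given by \eqref{Ralpha} below. We have $R(\alpha)>0$ if and only if $\alpha<4$, and
\[
R(\alpha)\sim\frac{m-1}{768}\,(4-\alpha)^3,\qquad\alpha\uparrow4.
\]
\end{enumerate}
\end{theorem}

For $m=1$ the root in (i) is $t=1/3$, and we recover \eqref{dm}.

Both theorems follow from the solution of a matrix model. Let $\mathcal{H}_N^0$ be the space of traceless Hermitian matrices. By a \emph{potential} we mean a convex, lower semicontinuous function $V:\mathbb{R}\to[0,\infty]$ which is finite near $0$, with $V(0)=0$. For $a\geq0$ and potentials $\bV=(V_1,\ldots,V_m)$, consider the partition function
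\begin{equation}\label{ZN}
Z_N(a,\bV)=\int_{\mathcal{H}^0_N}e^{-NU(X)}\,dX,\qquad
U(X)=\frac a2\Tr X^2+\sum_{j=1}^m\Tr V_j(\Gamma_jX),
\end{equation}
where Lebesgue measure is normalized so that $Z_N(1,0)=1$. Let $\mathcal{M}_\sigma$ be the set of compactly supported probability measures on $\mathbb{R}$ with mean $0$ and variance $\sigma^2$. For $\mu\in\mathcal{M}_\sigma$ put
\[
\Sigma(\mu)=\iint\log|x-y|\,d\mu(x)d\mu(y),\qquad
\mathcal{D}(\mu)=\log\sigma-\frac14-\Sigma(\mu).
\]
The quantity $\mathcal{D}$ is invariant under dilations. It is nonnegative and vanishes at the semicircle law, which maximizes $\Sigma$ on $\mathcal{M}_\sigma$.

\begin{theorem}\label{Th3}
Assume that $a>0$, or that $a=0$ and $V_1=\infty$ on $(-\infty,-1)$. Then $N^{-2}\log Z_N(a,\bV)$ converges to
\begin{equation}\label{F}
\mathcal{F}(a,\bV)=\sup_{\substack{\sigma>0\\ \mu_1,\ldots,\mu_m\in\mathcal{M}_\sigma}}
\bigg\{\frac12+\log\sigma-\frac{a\sigma^2}{2}-\sum_{j=1}^m\Big(\mathcal{D}(\mu_j)+\int V_j\,d\mu_j\Big)\bigg\}.
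\end{equation}
\end{theorem}

In words, the $m$ spectra interact only through their common variance. No smallness of the potentials is required, but convexity is essential to the proof, which has three steps.
\begin{enumerate}
\item We represent covariances under \eqref{ZN} by means of the Langevin dynamics. The Hessians of the $m$ terms of $U$ are asymptotically free along this dynamics, and this forces mixed covariances to factorize.
\item The loop equations then reduce to those of $m$ one-matrix models with additional quadratic potentials. We show that every solution is a global maximizer in \eqref{F}.
\item We pass from smooth potentials to hard walls by a covering argument. The maximizers in Theorem \ref{Th1} are then equilibrium measures of semi-classical Laguerre weights.
\end{enumerate}

\begin{remark}
Several ingredients have precedents. Mingo and Popa \cite{MP} proved that a Wishart matrix and its partial transposes are asymptotically free. This describes typical matrices and does not apply on events of probability $e^{-cN^2}$. Lemma \ref{lem:wick} is a version, for dependent matrices, of the mechanism in \cite{CC}. The approximation of convex matrix models by polynomials in GUE matrices follows \cite{GS,Jekel}, and identity \eqref{conv} is a time-dependent form of free subordination \cite{Biane}. Formula \eqref{F} has the shape of the expectation consistent approximation of Opper and Winther \cite{OW}.
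\end{remark}

\section{Proof of Theorems \ref{Th1} and \ref{Th2}}

In this section we assume Theorem \ref{Th3}. Define
\[
D(\sigma)=\inf\{\mathcal{D}(\mu):\ \mu\in\mathcal{M}_\sigma,\ \operatorname{supp}\mu\subset[-1,\infty)\}.
\]
By Lemma \ref{lem:wall} in the appendix,
\begin{equation}\label{Dvalues}
D(\sigma)=0\ \ (\sigma\leq\tfrac12),\qquad D(\sigma_t)=h(t)\ \ (0\le t\le1),\qquad D(\sigma)\geq\tfrac14+\log\sigma\ \ (\sigma\geq1).
\end{equation}
Writing $q=1+t-t^2$, we obtain from \eqref{sigmah}
\begin{equation}\label{derivs}
h'(t)=-\frac{(1-t)^2(1+3t)}{2q},\qquad(\log\sigma_t)'=-\frac{1+3t}{2q(1+t)}.
\end{equation}
Thus $\sigma_t$ decreases from $1$ to $\frac12$, the function $D$ increases from $0$ to $\frac14$ on $[\frac12,1]$, and $D(\frac12+\varepsilon)\sim\frac{16}{3}\varepsilon^3$ as $\varepsilon\downarrow0$.

\begin{proof}[Proof of Theorem \ref{Th1}]
Put $X=N\rho-I$, take $a=0$, and let each $V_j$ be the hard wall equal to $0$ on $[-1,\infty)$ and $\infty$ elsewhere. The probability is the ratio of the partition functions with $m$ walls and with one wall. With $m$ walls,
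\[
\mathcal{F}=\sup_{\sigma>0}\{\tfrac12+\log\sigma-mD(\sigma)\}.
\]
By \eqref{Dvalues} we may restrict to $\sigma=\sigma_t$. By \eqref{derivs}, the derivative in $t$ has the sign of $m(1-t)^2(1+t)-1$, which decreases from $m-1$ to $-1$. The maximum is therefore at the stated root. For one wall the root is $t=0$ and $\mathcal{F}=\frac14$. Subtracting gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
(i) The event is invariant under scaling, so we may use the density $e^{-N\Tr M^2/2}$. Then $M_N=uI+X$, where $u$ is a centred Gaussian of variance $N^{-2}$, independent of the traceless part $X$. The conditional probability of the event given $u$ is nondecreasing in $u$ and vanishes for $u\leq0$. For $u>0$ its exponential rate is given by Theorem \ref{Th3}, with $a=1$ and walls at $-u$. Monotonicity allows us to discretize $u$ and apply Laplace's method. The limit is
\[
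\sup_{u,\sigma>0}\Big\{\frac12+\log\sigma-\frac{u^2+\sigma^2}{2}-mD(\sigma/u)\Big\}
=\sup_{r>0}\Big\{-\frac12\log(1+r^{-2})-mD(r)\Big\}.
\]
By \eqref{Dvalues} we may again restrict to $r=\sigma_t$, for which $1+r^{-2}=(2+3t)/q$. The derivative in $t$ has the sign of $m(1-t)^2(2+3t)/(1+t)-1$, which decreases from $2m-1$ to $-1$. This proves (i).

(ii) Let $W(x)=x-\log(1+x)$ for $x>-1$, and $W=\infty$ otherwise. In the variable $X=N\rho-I$, the induced measure corresponds to $a=0$ and $V_1=(s/N-1)W$. We may replace $s/N$ by $\alpha$, because $Z_N$ is monotone in this parameter and $\mathcal{F}$ is convex, hence continuous, in $\alpha>1$.

Let $\mu_\alpha$ be the Marchenko--Pastur law with mean $1$ and variance $1/\alpha$, shifted to have mean $0$. It satisfies the hypothesis of Lemma \ref{lem:transport} with $Q(x)=(\alpha-1)W(x)+x$. For $\mu\in\mathcal{M}_\sigma$ put
\[
I_\alpha(\mu)=\Sigma(\mu_\alpha)-\int Q\,d\mu_\alpha-\Sigma(\mu)+\int Q\,d\mu .
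\]
Suppose that $I_\alpha(\mu)<\infty$. Let $T$ be the monotone map from $\mu_\alpha$ to $\mu$, and let $r(x)=(1+T(x))/(1+x)$. That lemma gives
\[
I_\alpha(\mu)\geq(\alpha-1)\int(r-1-\log r)\,d\mu_\alpha\geq\frac{\alpha-1}{2}\int(1-r)_+^2\,d\mu_\alpha .
\]
Since $1+x\leq4$ on the support of $\mu_\alpha$, we also have
\[
\alpha^{-1}-\sigma^2=\int(1+x)^2(1-r^2)\,d\mu_\alpha\leq32\int(1-r)_+\,d\mu_\alpha.
\]
Hence
\begin{equation}\label{quad}
I_\alpha(\mu)\geq2^{-11}(\alpha-1)(\alpha^{-1}-\sigma^2)_+^2 .
\end{equation}
In particular $I_\alpha\geq0$. Applying Theorem \ref{Th3} with and without the hard walls $V_2,\ldots,V_m$ gives the limit $-R(\alpha)$, where
\begin{equation}\label{Ralpha}
R(\alpha)=\inf_{\sigma>0,\ \mu\in\mathcal{M}_\sigma}\{I_\alpha(\mu)+(m-1)D(\sigma)\}.
\end{equation}
Taking $\mu=\mu_\alpha$ gives $R(\alpha)\leq(m-1)D(\alpha^{-1/2})$, which vanishes for $\alpha\geq4$. For $\alpha<4$, \eqref{Dvalues} and \eqref{quad} show that $R(\alpha)>0$. Finally let $\varepsilon=\alpha^{-1/2}-\frac12\downarrow0$. If $\sigma\leq\alpha^{-1/2}-\varepsilon^{5/4}$, then $I_\alpha(\mu)\geq c\,\varepsilon^{5/2}$. Otherwise $D(\sigma)\geq D(\frac12+\varepsilon-\varepsilon^{5/4})$. Thus $R(\alpha)\sim\frac{16}{3}(m-1)\varepsilon^3$, and $\varepsilon\sim(4-\alpha)/16$.
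\end{proof}

\section{The free energy}

In this section we prove Theorem \ref{Th3}, postponing one proposition to Section \ref{sec:fact}. We write $\tr=N^{-1}\Tr$ and denote the operator norm by $\|\cdot\|$. The space $\mathcal{H}_N$ carries the inner product $\Tr(AB)$, and $\Pi$ is the orthogonal projection onto $\mathcal{H}_N^0$. Each $\Gamma_j$ is an isometric involution which fixes $I$. Constants $C$ do not depend on $N$.

\subsection{Symmetry and concentration}

The model is invariant under conjugation by \emph{local} unitaries $u_1\otimes\cdots\otimes u_k$. Indeed, this conjugates $\Gamma_jX$ by the local unitary in which $u_i$ is replaced by $\bar u_i$ for $i\in S_j$. The average of a matrix $A$ over all local conjugations is $(\tr A)I$.

\begin{lemma}\label{lem:shift}
Let $a>0$ and $y_1,\ldots,y_m\in\mathcal{H}_N^0$. Replacing each $V_j(\Gamma_jX)$ in \eqref{ZN} by $V_j(\Gamma_jX-y_j)$ does not increase the integral.
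\end{lemma}

\begin{proof}
The function $\Tr V_j$ is convex on $\mathcal{H}_N$. By Pr\'ekopa's theorem \cite{Prekopa}, the integral is a log-concave function of $(y_1,\ldots,y_m)$. It is constant on the orbits of the local unitary group, and the convex hull of each orbit contains its average, which is $0$.
\end{proof}

Suppose now that $a>0$ and that the potentials are finite. Let $\mathbb{P}$ and $\E$ refer to the probability measure proportional to $e^{-NU(X)}dX$. By invariance $\E X=0$. Since $U-\frac a2\Tr X^2$ is convex, every $1$-Lipschitz function $\phi$ satisfies $\mathbb{P}(|\phi-\E\phi|>r)\leq2e^{-aNr^2/2}$, see \cite{Ledoux}. Therefore $\tr f(\Gamma_jX)$ has variance $\mathcal{O}(N^{-2})$ for Lipschitz $f$. Applying the same bound to $\langle v,(\Gamma_jX)v\rangle$, with $v$ in a $\frac14$-net of the unit sphere, gives
\begin{equation}\label{norm}
\mathbb{P}(\|\Gamma_jX\|>r)\leq2\cdot9^{2N}e^{-aNr^2/8}.
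\end{equation}
Put $L=7/\sqrt a$. It follows that every subsequence has a further subsequence along which the spectral measures of the matrices $\Gamma_jX$ converge in probability, and with all expected moments, to deterministic measures $\mu_j$ on $[-L,L]$. We call $(\mu_1,\ldots,\mu_m)$ a \emph{limit point}. These measures are centred, and they have a common variance $\sigma^2$ because the $\Gamma_j$ are isometries.

\subsection{Loop equations}

Let $\mathcal{C}$ be the class of real $C^2$ functions with bounded first and second derivatives. We call a potential \emph{regular} if it is finite and $V'\in\mathcal{C}$. For $f\in\mathcal{C}$ write
\[
\Delta f(x,y)=\frac{f(x)-f(y)}{x-y},\qquad f_j(X)=\Gamma_jf(\Gamma_jX),
\]
with $\Delta f(x,x)=f'(x)$. The map $f_j$ commutes with local conjugations, so $\E f_j(X)$ is a multiple of $I$. For matrix-valued functions $F,K$ of $X$, put
\[
\cov(F,K)=\E\tr\big[(F-\E F)(K-\E K)\big].
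\]
The following fact is the core of the argument.

\begin{proposition}\label{prop:fact}
Let $a>0$ and let the potentials be regular. For $f,g\in\mathcal{C}$ and $i\neq j$,
\[
\cov(f_i,g_j)\cov(X,X)-\cov(f_i,X)\cov(X,g_j)\to0,\qquad N\to\infty.
\]
\end{proposition}

\begin{lemma}[Loop equations]\label{lem:loop}
Under the same assumptions, every limit point has $\sigma>0$, and there are numbers $b_j\geq a$ with
\begin{equation}\label{sumb}
\sigma^2\sum_{j=1}^mb_j=m-1+a\sigma^2
\end{equation}
such that $\mu=\mu_j$ satisfies, with $V=V_j$ and $b=b_j$,
\begin{equation}\label{loop}
\iint\Delta f\,d\mu\,d\mu=\int f(x)\Big(V'(x)+bx-\int V'd\mu\Big)d\mu(x),\qquad f\in\mathcal{C}.
\end{equation}
\end{lemma}

\begin{proof}
On $\mathcal{H}_N^0$ we have $\nabla U=aX+\Pi\sum_l(V_l')_l(X)$. The derivative of $f_j$ on $\mathcal{H}_N$ has eigenvalues $\Delta f(\lambda_p,\lambda_q)$, $1\leq p,q\leq N$, where the $\lambda_p$ are the eigenvalues of $\Gamma_jX$. Integrating the vector field $\Pi f_j(X)$ by parts, and using the concentration of normalized traces, we get
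\[
\frac1{N^2}\E\sum_{p,q}\Delta f(\lambda_p,\lambda_q)=a\cov(f_j,X)+\sum_{l=1}^m\cov\big(f_j,(V_l')_l\big)+\mathcal{O}(N^{-2}).
\]
The choice $f(x)=x$ gives in the limit
\[
1=a\sigma^2+\sum_l\int xV_l'\,d\mu_l,
\]
so $\sigma>0$. Put $\kappa_l=\sigma^{-2}\int xV_l'\,d\mu_l\geq0$. For general $f$, the term $l=j$ converges to the covariance of $f$ and $V_j'$ under $\mu_j$. By Proposition \ref{prop:fact}, each term $l\neq j$ converges to $\kappa_l\int xf\,d\mu_j$. This is \eqref{loop} with $b_j=a+\sum_{l\neq j}\kappa_l$, and \eqref{sumb} follows from $\sigma^2\sum_l\kappa_l=1-a\sigma^2$.
\end{proof}

\subsection{Equilibrium measures}

The functional in \eqref{F} is not concave in the measures, so a solution of the loop equations is not obviously a maximizer. The next lemma shows that it is.

\begin{lemma}\label{lem:eq}
Let $V$ be regular and $b>0$. Equation \eqref{loop} has a unique centred, compactly supported solution $\nu_b$. If $s_b^2$ is its variance, then for all $\sigma>0$ and $\mu\in\mathcal{M}_\sigma$,
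\begin{equation}\label{tangent}
\Sigma(\mu)-\int V\,d\mu\leq\Sigma(\nu_b)-\int V\,d\nu_b+bs_b^2\log\frac{\sigma}{s_b}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:transport}, a centred solution is the unique maximizer in
\[
\Lambda(b)=\sup_\mu\Big\{\Sigma(\mu)-\int\Big(V+\frac b2x^2\Big)d\mu\Big\},
\]
where $\mu$ runs over centred, compactly supported measures. Lemma \ref{lem:loop} with $m=1$ and $a=b$ shows that a solution exists, and that $\E\tr X^2\to s_b^2$ in this one-matrix model.

We use the following inequality of Cordero-Erausquin, Fradelizi and Maurey \cite[Lemma 2]{CFM}. If a probability density $e^{-\psi}$ satisfies $\nabla^2\psi\geq K>0$, and $\E\nabla\phi=0$, then $\operatorname{Var}\phi\leq\frac1{2K}\E|\nabla\phi|^2$. Since $\E X=0$, it applies to $\phi=\Tr X^2$ with $K=Nb$, and gives
\[
\frac{d}{db}\E\Tr X^2=-\frac N2\operatorname{Var}(\Tr X^2)\geq-\frac1b\,\E\Tr X^2 .
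\]
Hence $bs_b^2$ is nondecreasing in $b$. The function $\Lambda$ is convex, with subgradient $-s_b^2/2$ at $b$. So for every $b'>0$,
\[
\Lambda(b')-\Lambda(b)=-\frac12\int_b^{b'}s_v^2\,dv\leq-\frac{bs_b^2}{2}\log\frac{b'}{b}.
\]
The left side of \eqref{tangent} is at most $\Lambda(b')+b'\sigma^2/2$. Taking $b'=bs_b^2/\sigma^2$ proves the claim.
\end{proof}

\subsection{Regular potentials}

Let $a>0$ and let the potentials be regular. Denote by $\mathcal{J}$ the expression in braces in \eqref{F}, that is,
\[
\mathcal{J}=\frac12+\frac m4+\sum_j\Big(\Sigma(\mu_j)-\int V_j\,d\mu_j\Big)-(m-1)\log\sigma-\frac{a\sigma^2}{2}.
\]
Consider a limit point, with variance $\sigma^2$, and any competitor, with variance $r^2\sigma^2$. By Lemmas \ref{lem:loop} and \ref{lem:eq}, the value of $\mathcal{J}$ at the competitor exceeds its value at the limit point by at most
\[
(m-1+a\sigma^2)\log r-(m-1)\log r-\frac{a\sigma^2}{2}(r^2-1)\leq0 .
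\]
Thus every limit point is a maximizer in \eqref{F}.

We apply this to $\tau\bV$ for $\tau\in[0,1]$. The function $\tau\mapsto\mathcal{F}(a,\tau\bV)$ is a finite supremum of affine functions, so it is convex and continuous on $[0,1]$. The quantity
\[
\frac{d}{d\tau}\,\frac{\log Z_N(a,\tau\bV)}{N^2}=-\sum_j\E\tr V_j(\Gamma_jX)
\]
is uniformly bounded. Each of its subsequential limits has the form $-\sum_j\int V_j\,d\mu_j$ for a maximizer, and is therefore a subgradient of $\mathcal{F}(a,\tau\bV)$. It follows that it converges to $\frac{d}{d\tau}\mathcal{F}(a,\tau\bV)$ for almost every $\tau$. At $\tau=0$, both $\lim N^{-2}\log Z_N$ and $\mathcal{F}$ equal $-\frac12\log a$. Integrating in $\tau$ proves Theorem \ref{Th3} in this case.

\subsection{Hard walls}

For $L'\geq L$, let $\mathcal{F}_{L'}$ be the supremum \eqref{F} restricted to measures on $[-L',L']$. We have just seen that $\mathcal{F}=\mathcal{F}_{L'}$ for regular potentials. For general potentials and $a>0$ it suffices to prove that
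\begin{equation}\label{FL}
N^{-2}\log Z_N(a,\bV)\to\mathcal{F}_{L'}(a,\bV)\qquad\text{for every }L'\geq L,
\end{equation}
since $\mathcal{F}=\sup_{L'}\mathcal{F}_{L'}$.

\emph{Finite potentials.} By \eqref{norm}, restricting \eqref{ZN} to $\max_j\|\Gamma_jX\|\leq L'$ changes it by a factor $1+o(1)$. A finite potential can be approximated uniformly on $[-L',L']$ by regular ones, up to linear functions, which affect neither side of \eqref{FL}. This proves \eqref{FL} for finite potentials.

\emph{General potentials, $a>0$.} Put
\[
V_j^\varepsilon(x)=\min_z\Big\{V_j(z)+\frac{(x-z)^2}{2\varepsilon}\Big\},
\]
and let $p_j(x)$ be the minimizer. These are finite $C^1$ potentials which increase to $V_j$ as $\varepsilon\downarrow0$. The tuples of centred measures on $[-L',L']$ with a common variance form a compact set. The functional $\mathcal{J}$ is upper semicontinuous on it if we set $\mathcal{J}=-\infty$ at $\sigma=0$, because $\mathcal{J}\leq\frac12+\log\sigma$. Hence $\mathcal{F}_{L'}(a,\bV^\varepsilon)\downarrow\mathcal{F}_{L'}(a,\bV)$. Since $Z_N(a,\bV)\leq Z_N(a,\bV^\varepsilon)$, it remains to show that, for small $\varepsilon$,
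\begin{equation}\label{soft}
Z_N(a,\bV^\varepsilon)\leq2e^{C\varepsilon^{1/4}N^2}Z_N(a,\bV),
\end{equation}
with $C$ independent of $\varepsilon$.

We need Sudakov's inequality and its dual \cite[\S3.3]{LT}. Let $g$ be a standard Gaussian vector in a Euclidean space. A compact set $\mathcal{K}$ is covered by $\exp(Cr^{-2}(\E\sup_{x\in\mathcal{K}}\langle g,x\rangle)^2)$ Euclidean balls of radius $r$. For any norm $\|\cdot\|$, the Euclidean unit ball is covered by $\exp(Cr^{-2}(\E\|g\|)^2)$ balls of radius $r$ for that norm. For the operator norm on $\mathcal{H}_N$ or $\mathcal{H}_N^0$ we have $\E\|g\|\leq C\sqrt N$.

In the model with potentials $\bV^\varepsilon$, integration by parts of the vector field $X$ and the inequality $V(x)\leq xV'(x)$ give $\E\sum_j\tr V_j^\varepsilon(\Gamma_jX)\leq1$. So at least half of $Z_N(a,\bV^\varepsilon)$ comes from the set where $\sum_j\tr V_j^\varepsilon(\Gamma_jX)\leq2$. For such $X$ write $\Gamma_jX=A_j+B_j$ with $A_j=p_j(\Gamma_jX)$. Then
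\[
\Tr V_j(A_j)\leq\Tr V_j^\varepsilon(\Gamma_jX),\qquad\tr B_j^2\leq4\varepsilon .
\]
The ball $\{\tr B^2\leq4\varepsilon\}$ is covered by $e^{C\sqrt\varepsilon N^2}$ operator norm balls of radius $\varepsilon^{1/4}$. Let $\mathcal{Y}$ be the set of traceless parts of their centres. Since $|\tr B_j|\leq2\sqrt\varepsilon$, there is $y_j\in\mathcal{Y}$ with $\|B_j-y_j\|\leq4\varepsilon^{1/4}$.

Choose $r_0>0$ such that all $V_j\leq1$ on $[-r_0,r_0]$, and put $\eta=4\varepsilon^{1/4}/r_0$. The matrix $(1-\eta)(\Gamma_jX-y_j)$ is a convex combination of $A_j$, with weight $1-\eta$, and a matrix of norm at most $r_0$. Therefore
\[
\Tr V_j\big((1-\eta)(\Gamma_jX-y_j)\big)\leq\Tr V_j^\varepsilon(\Gamma_jX)+\eta N .
\]
We sum over $(y_j)\in\mathcal{Y}^m$, change variables to $(1-\eta)X$ and apply Lemma \ref{lem:shift}. The result is
\[
\tfrac12Z_N(a,\bV^\varepsilon)\leq|\mathcal{Y}|^m\,e^{m\eta N^2}(1-\eta)^{-N^2}Z_N(a,\bV),
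\]
which gives \eqref{soft}.

\emph{The case $a=0$.} Now the integrand is supported on $\mathcal{K}=\{X\in\mathcal{H}_N^0:X\geq-I\}$, where $\Tr|X|\leq2N$. By Sudakov's inequality, for any $a'>0$ this set is covered by $e^{C\sqrt{a'}N^2}$ Euclidean balls in $\mathcal{H}_N^0$ of radius $(a')^{-1/4}\sqrt N$. On the ball with centre $y$ we have $\frac{a'}2N\Tr(X-y)^2\leq\frac12\sqrt{a'}N^2$. Translating by $y$ and applying Lemma \ref{lem:shift}, we obtain
\[
Z_N(a',\bV)\leq Z_N(0,\bV)\leq e^{C\sqrt{a'}N^2}Z_N(a',\bV).
\]
Since $\mathcal{F}(a',\bV)\uparrow\mathcal{F}(0,\bV)$ as $a'\downarrow0$, this completes the proof of Theorem \ref{Th3}. In the next section we prove Proposition \ref{prop:fact}.

\section{Factorization of mixed covariances}\label{sec:fact}

Define associative products on complex $N\times N$ matrices by
\[
A\circ_jB=\Gamma_j\big((\Gamma_jA)(\Gamma_jB)\big).
\]
On elementary tensors, $\circ_j$ multiplies in the reverse order in the factors $i\in S_j$, and in the usual order in the other factors. For a random linear operator $T$ on the $N^2$-dimensional space of matrices, let $\varphi(T)$ be $N^{-2}$ times its expected trace. Put $\|T\|_\varphi^2=\varphi(T^*T)$, and put $\|Y\|_2^2=\E\tr Y^*Y$ for a random matrix $Y$.

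For Hermitian $Y$, the derivative of $f_j$ at $Y$ is
\[
\partial_jf(Y)=\Delta f(\mathsf{L},\mathsf{R}),\qquad\mathsf{L}Z=Y\circ_jZ,\quad\mathsf{R}Z=Z\circ_jY,
\]
where $\mathsf{L}$ and $\mathsf{R}$ are commuting self-adjoint operators. For $f\in\mathcal{C}$ the function $\Delta f$ is bounded and Lipschitz. Expanding in the eigenbases associated with $Y$ and $Y'$ gives
\begin{equation}\label{lip}
\|\partial_jf(Y)\|\leq C,\qquad\|f_j(Y)-f_j(Y')\|_2+\|\partial_jf(Y)-\partial_jf(Y')\|_\varphi\leq C\|Y-Y'\|_2 .
\end{equation}

\subsection{Polynomials in GUE matrices}

Let $G_1,G_2,\ldots$ be independent GUE matrices with $\E\tr G_l^2=1$. A \emph{monomial} is $I$ or an expression built from them with the products $\circ_1,\ldots,\circ_m$. A \emph{polynomial} is a linear combination of monomials, with coefficients independent of $N$.

A monomial $w$ with $n$ letters determines $k$ linear orders on its letters, the $i$th being the order in which they are multiplied in the $i$th tensor factor. The covariance of the entries of a GUE matrix is the product of the GUE covariances in dimensions $d_1,\ldots,d_k$. Hence Wick's formula and the usual genus expansion give
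\begin{equation}\label{genus}
\E\tr w=\sum_\pi\prod_{i=1}^kd_i^{-2g_i(\pi)}.
\end{equation}
Here $\pi$ runs over the pairings of letters which match equal matrices, and $g_i(\pi)\geq0$ vanishes exactly when $\pi$ is non-crossing in the $i$th order. The limit of \eqref{genus} counts the pairings which are non-crossing in all $k$ orders, so it is at most $2^n$.

In particular, for a Hermitian polynomial $P$, the expected moments of $\Gamma_jP$ converge and the limits grow at most exponentially. If $\bar\mu_N$ is the mean spectral measure of $\Gamma_jP$, it follows that for some $K=K(P)$,
\begin{equation}\label{tails}
\int_{|x|>K}|x|^r\,d\bar\mu_N\to0\qquad\text{for all }r\geq0.
\end{equation}

\begin{lemma}\label{lem:wick}
Let $\mathfrak{A}_j$ be the algebra spanned by the operators $Z\mapsto A\circ_jZ\circ_jB$, where $A,B$ are monomials. Then $\mathfrak{A}_1,\ldots,\mathfrak{A}_m$ are asymptotically free with respect to $\varphi$.
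\end{lemma}

\begin{proof}
Let $T_sZ=A_s\circ_{j_s}Z\circ_{j_s}B_s$ for $1\leq s\leq r$. We call the letters of $A_s$ and $B_s$ the \emph{block} $s$, and we call $j_s$ its \emph{type}. If $Z$ is a further independent GUE matrix, then
\[
\varphi(T_1\cdots T_r)=\E\tr\big(Z\,T_1\cdots T_r(Z)\big),
\]
so \eqref{genus} applies. In the $i$th order the word reads
\[
Z\ \ \ell_1\cdots\ell_r\ \ Z\ \ \ell'_r\cdots\ell'_1,
\]
where $(\ell_s,\ell_s')$ is $(A_s,B_s)$ if $i\notin S_{j_s}$, and $(B_s,A_s)$ if $i\in S_{j_s}$. The two letters $Z$ must be paired. The limit therefore counts the pairings of the other letters which, in every order, do not join the two sides of the second $Z$ and are non-crossing on each side. We call these pairings admissible.

A block is \emph{isolated} if its letters are paired among themselves. The letters of $A_s$ form an interval in every order, as do those of $B_s$, and the two intervals are on opposite sides. So the number of admissible pairings in which all blocks in a set $\mathcal{I}$ are isolated is the limit of $\prod_{s\in\mathcal{I}}\varphi(T_s)\cdot\varphi(\prod_{s\notin\mathcal{I}}T_s)$. By inclusion and exclusion, the limit of
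\[
\varphi\big((T_1-\varphi(T_1))\cdots(T_r-\varphi(T_r))\big)
\]
is the number of admissible pairings without isolated blocks. We must show that there are none when $j_s\neq j_{s+1}$ for all $s$.

Attach to each letter the set of factors $i$ in which it lies to the right of the second $Z$. In a block of type $j$, this set is $S_j$ or its complement. The sets attached to different types are neither equal nor complementary. Paired letters have the same set, so they lie in blocks of the same type.

Suppose that no block is isolated, and choose a pair joining two blocks $s<s'$ with $s'-s$ minimal. Then $s'\geq s+2$. The block $s+1$ is joined by some pair to another block $s''$, and minimality forces $s''\notin[s,s']$. The two pairs have different types, so their sets are not complementary. Hence there is a factor in which all four letters lie on the same side. The blocks appear monotonically on that side, so the two pairs cross. This is a contradiction.
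\end{proof}

\subsection{Langevin dynamics}

From now on $a>0$ and the potentials are regular. Let $(X_t)_{t\in\mathbb{R}}$ be the stationary solution of
\[
dX_t=-\nabla U(X_t)\,dt+\sqrt{2/N}\,d\mathcal{B}_t,
\]
where $\mathcal{B}$ is a standard Brownian motion on $\mathcal{H}_N^0$. Each $X_t$ has density proportional to $e^{-NU}$. The drift vanishes at $0$ and is Lipschitz uniformly in $N$. Thus $\|X_t\|_2\leq C$, and $\|X_t-X_s\|_2\leq C|t-s|^{1/2}$ for $|t-s|\leq1$.

We use the free cumulants of $\varphi$, see \cite[Lecture 11]{NS}. They are universal polynomials in the moments, each moment is the sum over non-crossing partitions of products of cumulants, and freeness is equivalent to the vanishing of mixed cumulants.

\begin{lemma}\label{lem:free}
Fix times $t_1,\ldots,t_r$, functions $f^1,\ldots,f^r\in\mathcal{C}$, and indices $j_1,\ldots,j_r$ which are not all equal. Then the free cumulant of
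\[
\partial_{j_1}f^1(X_{t_1}),\ \ldots,\ \partial_{j_r}f^r(X_{t_r})
\]
tends to $0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
We first show that for every $\varepsilon>0$ there are Hermitian polynomials $P_s$, in a common family of independent GUE matrices, such that
\begin{equation}\label{approx}
\limsup_{N\to\infty}\|X_{t_s}-P_s\|_2\leq\varepsilon,\qquad1\leq s\leq r.
\end{equation}
Two solutions driven by the same noise approach each other at rate $e^{-at}$, by convexity. So we may replace $X$ by the solution started from $0$ at a large negative time. By Gronwall's lemma we may then replace it by the Euler scheme with a small step $\theta$,
\[
Y_{n+1}=(1-a\theta)Y_n-\theta\sum_j\Pi\,(V_j')_j(Y_n)+\sqrt{2\theta}\,\Pi G_{n+1},\qquad Y_0=0 .
\]
Both errors are small in $\|\cdot\|_2$, uniformly in $N$.

We check by induction that each $Y_n$ can be approximated by polynomials in the sense of \eqref{approx}. Suppose that $Y_n$ is close to $P$. Then $(V_j')_j(Y_n)$ is close to $(V_j')_j(P)$ by \eqref{lip}. By \eqref{tails} and the Weierstrass theorem, the latter is close to $\Gamma_jq(\Gamma_jP)$ for a real polynomial $q$ in one variable, and this is again a polynomial. The projection $\Pi$ subtracts the normalized trace times $I$. The mean of this trace converges, by the approximation just obtained and \eqref{genus}. Its variance is $\mathcal{O}(N^{-2})$ by the Gaussian Poincar\'e inequality, because $Y_n$ is a Lipschitz function of the $G_l$. So the trace can be replaced by a constant. Also $\|\Pi G_{n+1}-G_{n+1}\|_2\to0$. This proves \eqref{approx}.

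By \eqref{lip}, replacing each $X_{t_s}$ by $P_s$ changes the relevant moments, and hence the cumulant, by $\mathcal{O}(\varepsilon)$. Next, approximate $\Delta f^s$ by a polynomial in two variables, uniformly on $[-K,K]^2$ with $K=K(P_s)$. By \eqref{tails}, this approximates $\partial_{j_s}f^s(P_s)$ by an element of $\mathfrak{A}_{j_s}$, with an error whose $L^r(\varphi)$ norm is arbitrarily small as $N\to\infty$. By H\"older's inequality, the cumulant again changes by an arbitrarily small amount. For elements of the algebras $\mathfrak{A}_j$ it tends to $0$, by Lemma \ref{lem:wick}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fact}}

Put
\[
A_t=\partial_if(X_t),\qquad B_t=\partial_jg(X_t),\qquad H_t=a+\sum_l\partial_lV_l'(X_t).
\]
Then $a\leq H_t\leq C$. The derivative $J_t$ of $X_t$ with respect to $X_0$ solves $\dot J_t=-\Pi H_t\Pi J_t$ with $J_0=\Pi$, so $\|J_t\|\leq e^{-at}$. If $\mathsf{P}_t$ is the semigroup of the dynamics, then for scalar functions $\phi,\psi$ we have
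\[
\operatorname{Cov}(\phi,\psi)=\frac1N\int_0^\infty\E\langle\nabla\phi,\nabla\mathsf{P}_t\psi\rangle\,dt
=\frac1N\int_0^\infty\E\langle J_t\nabla\phi(X_0),\nabla\psi(X_t)\rangle\,dt .
\]
This is the representation of Helffer and Sj\"ostrand \cite{HS}. Summing over the coordinates of $f_i$ and $g_j$ in an orthonormal basis gives
\begin{equation}\label{HS}
\cov(f_i,g_j)=\int_0^\infty\varphi(B_tJ_tA_0)\,dt .
\end{equation}

Fix a small $\delta>0$, let $x_n=1-\delta H_{n\delta}$, and define
\[
C_{gf}(n)=\varphi(B_{n\delta}\,x_{n-1}\cdots x_0\,A_0),\qquad n\geq0 .
\]
Define $C_{g1}$, $C_{1f}$ and $C_{11}$ by omitting $A$, $B$, or both. This amounts to replacing $f$ or $g$ by the function $x$. All four sequences are bounded by $C(1-a\delta)^n$.

By \eqref{lip}, $\|H_t-H_s\|_\varphi+\|B_t-B_s\|_\varphi\leq C|t-s|^{1/2}$ for $|t-s|\leq1$. A telescoping sum then gives, for $n=\lfloor t/\delta\rfloor$,
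\[
\|J_t-x_{n-1}\cdots x_0\|_\varphi\leq C(1+t)\sqrt\delta+C(n+1)/N .
\]
The last term comes from removing the projections $\Pi$, which have corank one. Together with the exponential decay, this turns \eqref{HS} into
\begin{equation}\label{riemann}
\lim_{\delta\to0}\limsup_{N\to\infty}\Big|\cov(f_i,g_j)-\delta\sum_{n\geq0}C_{gf}(n)\Big|=0,
\end{equation}
and likewise for the other three covariances in the proposition.

Now expand $C_{gf}(n)$ in free cumulants, as a sum over the non-crossing partitions of
\[
B_{n\delta},\ x_{n-1},\ \ldots,\ x_0,\ A_0 .
\]
Each $x_l$ is a sum of operators of the kind considered in Lemma \ref{lem:free}. Since $i\neq j$, the partitions in which $B_{n\delta}$ and $A_0$ share a block contribute $o(1)$. Every other partition splits uniquely into three consecutive intervals: the one spanned by the block of $B_{n\delta}$, a middle interval, which may be empty, and the one spanned by the block of $A_0$. On the middle interval the partition is an arbitrary non-crossing one.

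Let $\beta_g(p)$ be the sum of the products of cumulants over the non-crossing partitions of $B_{n\delta},x_{n-1},\ldots,x_{n-p}$ whose first and last elements share a block. By stationarity it does not depend on $n$. Define $\beta_f(p)$ in the same way from $x_{p-1},\ldots,x_0,A_0$. With $*$ denoting convolution of sequences, we have shown that for each fixed $n$
\[
C_{gf}(n)=(\beta_g*C_{11}*\beta_f)(n)+o(1).
\]
The same decomposition gives the exact identities $C_{g1}=\beta_g*C_{11}$ and $C_{1f}=C_{11}*\beta_f$. Hence
\begin{equation}\label{conv}
(C_{gf}*C_{11})(n)-(C_{g1}*C_{1f})(n)\to0,\qquad N\to\infty .
\end{equation}
Both convolutions are bounded by $C(n+1)(1-a\delta)^n$. We may therefore sum over $n$, which turns them into products of sums. Multiplying by $\delta^2$ and using \eqref{riemann} proves the proposition. \qed

\appendix
\section{Two facts about the logarithmic energy}

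The first fact is the displacement convexity of the logarithmic energy \cite{Blower}, in the form that we need.

\begin{lemma}\label{lem:transport}
Let $\nu$ be a compactly supported probability measure. Let $Q:\mathbb{R}\to(-\infty,\infty]$ be convex, and $C^1$ near the support of $\nu$. Suppose that $\iint\Delta f\,d\nu\,d\nu=\int fQ'\,d\nu$ for all $f\in\mathcal{C}$. Then $\Sigma(\nu)$ is finite, every compactly supported probability measure $\mu$ is the image of $\nu$ under a bounded nondecreasing map $T$, and
\begin{align*}
\Sigma(\mu)-\int Q\,d\mu\leq{}&\Sigma(\nu)-\int Q\,d\nu\\
&-\int\big[Q(T(x))-Q(x)-Q'(x)(T(x)-x)\big]d\nu(x).
\end{align*}
\end{lemma}

\begin{proof}
Taking $f(x)=\arctan(n(x-x_0))$ shows that $n\,\nu(\{x_0\})^2$ is bounded in $n$. So $\nu$ has no atoms, and $T$ exists. The mollifications of $T$ are nondecreasing, belong to $\mathcal{C}$, and converge to $T$ outside a countable set. Fatou's lemma gives $\iint\Delta T\,d\nu\,d\nu\leq\int TQ'\,d\nu$, while $f(x)=x$ gives $\int xQ'\,d\nu=1$. Integrating the inequality
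\[
\log|T(x)-T(y)|\leq\log|x-y|+\Delta T(x,y)-1,
\]
we find $\Sigma(\mu)\leq\Sigma(\nu)+\int(T-x)Q'\,d\nu$. Choosing for $\mu$ a semicircle law shows that $\Sigma(\nu)>-\infty$, and rearranging gives the claim.
\end{proof}

The second fact concerns the equilibrium measures of semi-classical Laguerre weights. Up to scaling, this family contains the measures of \cite{DM,DS}. It also appears in the study of random states with given purity \cite{Facchi}.

\begin{lemma}\label{lem:wall}
The function $D$ satisfies \eqref{Dvalues}.
\end{lemma}

\begin{proof}
For $\sigma\leq\frac12$ the semicircle law of variance $\sigma^2$ is supported in $[-1,1]$, so $D(\sigma)=0$. For the remaining claims use the variable $y=1+x\geq0$. Fix $t\in[0,1]$, put $\ell=1/(1+t)$, and consider
\[
d\omega_t(y)=\frac{1}{2\pi\ell}\Big(1-t+\frac{ty}{\ell}\Big)\sqrt{\frac{4\ell-y}{y}}\,dy,\qquad0<y<4\ell .
\]
This is the mixture, with weights $1-t$ and $t$, of the Marchenko--Pastur and semicircle laws on $[0,4\ell]$. These two laws are the equilibrium measures on $[0,\infty)$ for the external fields $Q(y)=y/\ell$ and $Q(y)=(y-2\ell)^2/(2\ell^2)$. That is, for each of them $2\int\log|y-y'|\,d\omega(y')-Q(y)$ is constant on $[0,4\ell]$ and no larger for $y>4\ell$. These conditions are linear in $(\omega,Q)$, and they characterize the maximizer of $\Sigma(\omega)-\int Q\,d\omega$ \cite[Chapter I]{ST}. So $\omega_t$ is the maximizer for a polynomial field of degree at most two. It therefore maximizes $\Sigma$ among the measures on $[0,\infty)$ with the same first two moments.

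The mean of $\omega_t$ is $\ell(1+t)=1$ and its second moment is $\ell^2(2+3t)$, so its variance is $\sigma_t^2$. With $y=2\ell(1+\cos\vartheta)$ we have
\[
d\omega_t=\big(1-(1-t)\cos\vartheta-t\cos2\vartheta\big)\frac{d\vartheta}{\pi},\qquad
\log|y-y'|=\log\ell-\sum_{n\geq1}\frac2n\cos n\vartheta\cos n\vartheta' .
\]
Hence $\Sigma(\omega_t)=\log\ell-\frac12(1-t)^2-\frac14t^2$, which gives $D(\sigma_t)=h(t)$. For $t=0$ the field is linear, so $\Sigma\leq\Sigma(\omega_0)=-\frac12$ for every compactly supported measure on $[0,\infty)$ with mean $1$. This gives $D(\sigma)\geq\frac14+\log\sigma$.
\end{proof}

\end{document}
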